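\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,algorithm,fullpage,parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\vol}{vol}

\title{The Generalized Trust Region Subproblem:\\ optimal matrix-vector complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
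The Generalized Trust Region Subproblem (GTRS) asks for the minimum of a nonconvex quadratic under one nonconvex quadratic constraint. We give an algorithm that finds a feasible $\epsilon$-optimal point with probability $1-p$ in time $O(N\kappa\sqrt{\zeta/\epsilon}\,\log(n/p))$. Here $N$ is the size of the input, $n$ is the dimension, and $\kappa,\zeta$ are the regularity parameters of Wang and K{\i}l{\i}n\c{c}-Karzan. This removes a factor $\kappa\log(\kappa/\epsilon)$ from their bound, and the parameters need not be supplied. If the Lagrangian is strongly convex at the optimum, the algorithm converges linearly, with one logarithmic factor in place of the three in the best earlier bound. We also prove a lower bound for all randomized algorithms based on matrix-vector products. It matches the worst-case upper bound up to a constant factor, except in a narrow window of dimensions. The main tool is a method that computes an extreme generalized eigenvalue at the cost of a single ordinary eigenvalue computation. It applies to pencils that are only semidefinite.
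\end{abstract}

\section{Introduction}

The subject of this paper is the cost of solving the \emph{Generalized Trust Region Subproblem} (GTRS),
\begin{equation}\label{eq:gtrs}
\Opt:=\inf_{x\in\R^n}\{q_0(x):\ q_1(x)\le0\},\qquad q_i(x)=x^\top A_ix+2b_i^\top x+c_i,
\end{equation}
where the symmetric matrices $A_0$ and $A_1$ may both be indefinite. The problem goes back to Mor\'e \cite{More} and to Stern and Wolkowicz \cite{SW}. Its semidefinite relaxation is exact under the Slater condition, by the S-lemma \cite{PT}. Large instances call for methods that only multiply vectors by $A_0$ and $A_1$. We write $N\ge n$ for the cost of one such product, $\epsilon$ for the additive error, and $p$ for the failure probability.

The trust region subproblem, where the constraint is a ball, is well understood. Hazan and Koren \cite{HK} gave the first algorithm with running time linear in $N$. Ho-Nguyen and K{\i}l{\i}n\c{c}-Karzan \cite{HN} reached $O(N\epsilon^{-1/2}\log(n/p))$. Carmon and Duchi \cite{CD} proved this rate, as well as a linear rate, for Krylov methods. In that case all the matrices $A_0+\gamma A_1$ have the same eigenvectors, so one eigenvalue computation serves every $\gamma$.

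For the GTRS the eigenvectors move with $\gamma$. Jiang and Li gave a convex reformulation in terms of two generalized eigenvalues \cite{JL19}, and then the first linear-time algorithm \cite{JL20}. Wang and K{\i}l{\i}n\c{c}-Karzan \cite{WK} derived the reformulation from a convex hull theorem and located the generalized eigenvalues by bisection. They compute an $\epsilon$-optimal value and an $\epsilon$-optimal solution in time
\begin{equation}\label{eq:WK}
\tilde O\Big(\frac{N\kappa^{3/2}\sqrt\zeta}{\sqrt\epsilon}\log\frac np\,\log\frac\kappa\epsilon\Big)
\quad\text{and}\quad
\tilde O\Big(\frac{N\kappa^{2}\sqrt\zeta}{\sqrt\epsilon}\log\frac np\,\log\frac\kappa\epsilon\Big),
\end{equation}
respectively, for $\epsilon\le\kappa^2\xi$. The parameters $\xi$, $\zeta$ and $\kappa=\zeta/\xi$ measure the regularity of the pencil (Definition~\ref{def:reg}).

Wang, Lu and K{\i}l{\i}n\c{c}-Karzan \cite{WLK} later exploited the smallest eigenvalue $\mu^*$ of $A_0+\gamma A_1$ at an optimal multiplier. Allowing a constraint violation of $\epsilon$, they obtain the running time
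\begin{equation}\label{eq:WLK}
\tilde O\Big(\frac N{\sqrt\phi}\log\frac1\phi\,\log\frac np\,\log\frac1\epsilon\Big),\qquad
\phi=\max\{\min(\mu^*,\xi),\ \epsilon/\kappa^4\},
\end{equation}
where further dependence on $\xi$ and $\zeta$ is suppressed. These are the best bounds that we know of.

We improve both bounds and show that the result is essentially final for matrix-vector methods. Put $\Lambda=\zeta\kappa^2/\epsilon$. The results, in the order of the paper, are the following.
\begin{enumerate}[(i)]
\item In Section~\ref{sec:bracket} we locate the interval on which a pencil is positive semidefinite, to spectral accuracy $\eta$, in time $O(N\eta^{-1/2}\log(n/p))$. Bisection restarts an eigenvalue method at every shift. We instead carry one random vector through a monotone sequence of shifts. The filters applied to it do not commute, and we control their product by applying it in reverse order to an eigenvector.

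\item In Section~\ref{sec:max} we minimize the maximum of two nonconvex quadratics at the accelerated rate of convex optimization, up to a factor $\log(n/p)$. The only hypothesis is that the maximum is bounded below. This covers instances of the GTRS in which no matrix $A_0+\gamma A_1$ is positive definite.

\item In Section~\ref{sec:gtrs} we prove the main result, Theorem~\ref{thm:main}. A point $\bar x$ with $q_1(\bar x)=0$ and $q_0(\bar x)\le\Opt+\epsilon$ can be found in time
\begin{equation}\label{eq:ours}
O\Big(N\min\Big\{\sqrt\Lambda\,\log\frac np,\ \sqrt{\frac\zeta{\mu^*}}\,\log\frac{n\Lambda}p\Big\}\Big),
\end{equation}
with no knowledge of $\xi$, $\zeta$ or $\mu^*$. The first term removes a factor $\kappa\log(\kappa/\epsilon)$ from the second bound in \eqref{eq:WK}. The second term replaces the product of logarithms in \eqref{eq:WLK} by a sum.

\item In Section~\ref{sec:lower} we show that every randomized algorithm needs
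\[
\Omega\Big(\min\Big\{n,\ \sqrt\Lambda\,\log\Big(2+\frac n{p\sqrt\Lambda}\Big)\Big\}\Big)
\]
products, and we prove an analogous bound in terms of $\mu^*$. Since $2n$ products always suffice, the worst-case complexity is $\Theta(\min\{n,\sqrt\Lambda\log(n/p)\})$ when $n\le\sqrt\Lambda$, and also when $n/p\ge\Lambda^{1/2+a}$ for a fixed $a>0$. In the latter range both terms of \eqref{eq:ours} are optimal. Remark~\ref{rem:gap} describes what remains open.
\end{enumerate}

Several ingredients come from earlier work. Our rounding step is that of \cite[Lemma 3]{WK}. It becomes lossless here because we approach the generalized eigenvalues from outside the interval. The strongly convex reformulation in Section~\ref{sec:fast} is due to \cite{WLK}. Applying polynomials of a shifted pencil is a familiar practical idea \cite{GY,WAXM}; the choice of shifts and the global analysis are new.

For eigenvectors, Simchowitz, El Alaoui and Recht \cite{SER} proved a lower bound of order $\log n/\sqrt{\mathrm{gap}}$ in polynomially large dimension. We borrow their plan of bounding the information gained per query and of truncating likelihood ratios. We carry it out for Wishart matrices, using the conditioning argument of Braverman et al.\ \cite{BHSW}. Wishart matrices with a hidden kernel also appear in \cite{Zhang}.

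\emph{Notation.} Vector norms are Euclidean and matrix norms are spectral. We set $A(\gamma)=A_0+\gamma A_1$ and $q(\gamma,x)=q_0(x)+\gamma q_1(x)$, and define $b(\gamma)$ and $c(\gamma)$ likewise. Algorithms use exact real arithmetic and Gaussian samples, and $0<p\le1/2$. The symbol $\tilde O$ hides $\log\log$ factors, while $O$ hides only absolute constants. All our upper bounds on time, divided by $N$, also bound the number of products.

\section{Bracketing the generalized eigenvalues}\label{sec:bracket}

Let $B_0,B_1$ be symmetric matrices, and put $B(t)=(1-t)B_0+tB_1$ and $D=B_1-B_0$.

\begin{assumption}\label{as:pencil}
We have $\norm{B_0},\norm{B_1}\le1$, and the interval $[t_-,t_+]:=\{t\in[0,1]:B(t)\succeq0\}$ is nonempty.
\end{assumption}

\begin{definition}
A \emph{bracket} is a pair $l,u\in[0,1]$, together with a vector $v_l$ if $l>0$ and a vector $v_u$ if $u<1$, such that
\begin{equation}\label{eq:cert}
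v_l^\top B(l)v_l\le0,\quad v_l^\top Dv_l>0,\qquad v_u^\top B(u)v_u\le0,\quad v_u^\top Dv_u<0.
\end{equation}
It is \emph{$\eta$-accurate} if $B(l)\succeq-\eta I$ and $B(u)\succeq-\eta I$.
\end{definition}

By \eqref{eq:cert}, every bracket satisfies $l\le t_-\le t_+\le u$.

\begin{theorem}\label{thm:bracket}
Under Assumption~\ref{as:pencil}, for $0<\eta\le1/2$, an $\eta$-accurate bracket can be computed with probability at least $1-p\eta$ in time $O(N\eta^{-1/2}\log(n/p))$.
\end{theorem}

\begin{remark}\label{rem:eig}
Let $\xi I\preceq M\preceq I$ and $-M\preceq A\preceq M$, and take $B(t)=\frac12(A+(2t-1)M)$. The smallest eigenvalue of $M^{-1}A$ then lies in $[1-2l-2\eta/\xi,\ 1-2l]$. So it can be found to accuracy $\epsilon$ in time $O(N(\xi\epsilon)^{-1/2}\log(n/p))$. Allen-Zhu and Li \cite{AL} obtain this rate with additional logarithmic factors. The case $M=I$ is the ordinary eigenvalue problem.
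\end{remark}

\subsection{A polynomial filter}

Fix $\eta\in(0,1)$. Let $m$ be the least odd integer with $m\ge12/\sqrt\eta$, and let $\mathcal T_m$ be the Chebyshev polynomial of degree $m$. Define
\[
Q(s)=\frac{\mathcal T_m(\sqrt s)}{\sqrt s},\qquad
P(\lambda)=\frac{Q(\lambda/2+3\eta/8)}{Q(-\eta/8)},\qquad
\cK(B)=\{w:\ w^\top(B+\eta I)w\le0\}.
\]
These $Q$ and $P$ are polynomials of degree $(m-1)/2$. By the three-term recurrence, $P(B)x$ can be computed in time $O(N\eta^{-1/2})$.

\begin{lemma}\label{lem:filter}
Let $B$ be symmetric with $\norm B\le1$.
\begin{enumerate}[(i)]
\item If $w\in\cK(B)$, then $P(B)w\in\cK(B)$ and $\norm{P(B)w}\ge\norm w$.
\item If $y=P(B)x$ satisfies $y^\top By\ge-\frac\eta2\norm y^2$, then $\norm y\le\norm x/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
All roots of $Q$ lie in $(0,1)$, so $|Q|$ decreases on $(-\infty,0]$. Since $|Q(\sin^2\theta)|=|\sin m\theta/\sin\theta|$, on $[0,1]$ we have $|Q(s)|\le m=|Q(0)|$ and $sQ(s)^2\le1$.

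(i) These facts give $|P|\ge1$ on $(-\infty,-\eta]$ and $|P|\le1$ on $[-\eta,1]$. Hence $(\lambda+\eta)P(\lambda)^2\le\lambda+\eta$ for $\lambda\le1$, which shows that $P(B)w\in\cK(B)$.

Next write $P(\lambda)=\prod_i(1-h/r_i)$, where $h=\lambda+\eta$ and all $r_i>0$. Put $\beta=2\sum_i1/r_i$. Then $P(\lambda)^2\ge1-\beta h$ for every $\lambda$. For $h\le\min_ir_i$ this is the Weierstrass product inequality, and for larger $h$ the right side is negative. Therefore $\norm{P(B)w}^2\ge\norm w^2-\beta\,w^\top(B+\eta I)w\ge\norm w^2$.

(ii) For $\lambda\le1$ we have $(\lambda+\frac34\eta)P(\lambda)^2\le2/m^2\le\eta/72$. So $\frac\eta4\norm y^2\le y^\top(B+\frac34\eta I)y\le\frac\eta{72}\norm x^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bracket}}

Algorithm~\ref{alg:tighten} halves the spectral error of a left endpoint.

\begin{algorithm}[ht]
\caption{Tighten$(a,\eta,p')$}\label{alg:tighten}
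Input: $\eta,p'\in(0,1)$ and $a\in[0,t_-]$ with $B(a)\succeq-2\eta I$.
\begin{enumerate}
\item Put $t_0=a$ and $t_j=a+\frac\eta4(\frac43)^{j-1}$ for $j\ge1$.
\item Put $J=1+\lceil\log_{4/3}(4/\eta)\rceil$ and $K=J+\lceil\log_2(\sqrt n/p')\rceil$.
\item Draw $g\sim N(0,I)$, and set $x=g$ and $j=0$.
\item Repeat until step (c) has been executed $K$ times, aborting if $j>J$:
\begin{enumerate}[(a)]
\item Compute $y=P(B(t_j))x$.
\item If $y^\top B(t_j)y<-\frac\eta2\norm y^2$, set $v\gets y$ and $j\gets j+1$.
\item Otherwise set $x\gets y$.
\end{enumerate}
\item Return $l=t_j$ and, if $j>0$, the vector $v_l=v$.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:grid}
Let $a$ and $t_j$ be as in Algorithm~\ref{alg:tighten}.
\begin{enumerate}[(i)]
\item If $t_j\le t_-$ and $y^\top B(t_j)y<-\frac\eta2\norm y^2$, then $y^\top Dy>0$ and $y^\top B(t_{j+1})y\le0$. In particular $t_{j+1}\le t_-$.
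\item If $0\le t\le t'\le t_-$, then $\cK(B(t'))\subseteq\cK(B(t))$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a unit vector $y$, the affine function $\ell(t)=y^\top B(t)y$ is nonnegative at $t_-$. If it is negative somewhere to the left of $t_-$, then its slope $s=y^\top Dy$ is positive. This proves (ii) and the first claim of (i).

If $j=0$, then $s\le2$ gives $s(t_1-t_0)\le\eta/2$. If $j\ge1$, then $s(t_j-a)=\ell(t_j)-\ell(a)\le\frac32\eta$, and $t_{j+1}-t_j=(t_j-a)/3$. In both cases $\ell(t_{j+1})\le\ell(t_j)+\eta/2\le0$.
\end{proof}

\begin{lemma}\label{lem:tighten}
Algorithm~\ref{alg:tighten} returns $l\in[a,t_-]$ in time $O(N\eta^{-1/2}\log(n/(p'\eta)))$. If $l>a$, then $v_l$ satisfies \eqref{eq:cert}. With probability at least $1-p'$ we have $B(l)\succeq-\eta I$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:grid}(i), $t_j\le t_-\le1$ throughout. So $j\le J$, the algorithm does not abort, and the loop makes at most $K+J$ passes. The same lemma gives \eqref{eq:cert}.

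Call a sequence $0\le j_1\le\dots\le j_K\le J$ with $t_{j_K}\le t_-$ a \emph{schedule}. The values of $j$ at the $K$ executions of step (c) form a schedule, and $l=t_{j_K}$. There are at most $\binom{K+J}J\le2^{K+J}$ schedules.

Fix a schedule with $\lmin(B(t_{j_K}))<-\eta$, and a unit eigenvector $e$ for this eigenvalue. Put $P_k=P(B(t_{j_k}))$ and
\[
w=P_1P_2\cdots P_K\,e .
\]
This vector does not depend on $g$. Starting from $e\in\cK(B(t_{j_K}))$, apply Lemmas~\ref{lem:filter}(i) and~\ref{lem:grid}(ii) alternately. They show that $P_k\cdots P_Ke$ lies in $\cK(B(t_{j_k}))$ and has norm at least $1$, for $k=K,\dots,1$. Hence $\norm w\ge1$.

If the algorithm follows this schedule, its final vector is $x=P_K\cdots P_1g$. Lemma~\ref{lem:filter}(ii) then gives
\[
|\ip{g,w}|=|\ip{x,e}|\le\norm x\le4^{-K}\norm g .
\]
As $g/\norm g$ is uniform on the sphere, this event has probability at most $4^{-K}\sqrt n$. A union bound over schedules shows that the failure probability is at most $2^{J-K}\sqrt n\le p'$.
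\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bracket}]
Exchanging $B_0$ and $B_1$ exchanges the two endpoints, so it suffices to compute $l$ with failure probability $p\eta/2$. Let $i_0\ge0$ be the least integer with $2^{i_0+1}\eta\ge1$. Start from $l=0$, which satisfies $B(0)\succeq-I$. For $i=i_0,\dots,0$, replace $l$ by the output of Tighten$(l,2^i\eta,p\eta^2/2)$, keeping the previous vector $v_l$ if $l$ does not move. There are $i_0+1\le1/\eta$ calls, so the failure probability is as required. The costs form a geometric series with sum $O(N\eta^{-1/2}\log(n/(p\eta)))$. If $\eta>n^{-8}$, this is the claimed bound.

If $\eta\le n^{-8}$, we read $B_0$ and $B_1$ with $2n$ products and make each call deterministic. At the point $t_j$, symmetric Gaussian elimination takes time $O(n^3)$. It either verifies $B(t_j)\succeq-2^i\eta I$, which ends the call, or finds a vector $y$ that passes the test in step (b). The total time is $O(n^3\log^2(1/\eta))=O(\eta^{-1/2})$.
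\end{proof}

\section{The maximum of two nonconvex quadratics}\label{sec:max}

Let $f_0,f_1$ be quadratic functions with quadratic parts $x^\top B_0x$ and $x^\top B_1x$. Put $f_t=(1-t)f_0+tf_1$ and $F=\max\{f_0,f_1\}$. If $F$ is bounded below, then $\max_ix^\top B_ix\ge0$ for all $x$, and Yuan's lemma \cite{Yuan} gives $t\in[0,1]$ with $B(t)\succeq0$. In that case Assumption~\ref{as:pencil} is only a normalization.

\begin{theorem}\label{thm:max}
Under Assumption~\ref{as:pencil}, for $0<\eta\le1/2$, one can compute in time $O(N\eta^{-1/2}\log(n/p))$ a point $\bar x$ such that the following hold with probability at least $1-p$.
\begin{enumerate}[(i)]
\item $F(\bar x)\le F(z)+2\eta\norm z^2$ for every $z\in\R^n$.
\item If $\lmin(B_1)<-\eta$, then $f_1(\bar x)\le f_0(\bar x)$. If $\lmin(B_0)<-\eta$, then $f_0(\bar x)\le f_1(\bar x)$.
\end{enumerate}
\end{theorem}

The proof combines Theorem~\ref{thm:bracket} with a rounding step and with Nesterov's method for minimax problems.

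\begin{lemma}\label{lem:round}
Given a bracket and a point $\tilde x$, one can compute in time $O(N)$ a point $\bar x$ with $F(\bar x)\le\max\{f_l(\tilde x),f_u(\tilde x)\}$. Moreover, $f_1(\bar x)\le f_0(\bar x)$ if $u<1$, and $f_0(\bar x)\le f_1(\bar x)$ if $l>0$.
\end{lemma}
\begin{proof}
Let $\Delta=f_1-f_0$. By symmetry, assume $\Delta(\tilde x)\ge0$. If $\Delta(\tilde x)=0$ or $u=1$, take $\bar x=\tilde x$. Otherwise, by \eqref{eq:cert}, the quadratic $\alpha\mapsto\Delta(\tilde x+\alpha v_u)$ is strictly concave, so it has one root on each side of $0$. The function $f_u$ is concave on the same line, so at one of the two roots it is at most $f_u(\tilde x)$. Let $\bar x$ be that point. Then $\Delta(\bar x)=0$ and $F(\bar x)=f_u(\bar x)$.
\end{proof}

\begin{lemma}\label{lem:agd}
Let $h$ be the maximum of two quadratics whose quadratic parts have eigenvalues in $[0,M]$. From any $x_0$, one can compute in time $O(Nk)$ a point $x_k$ with $h(x_k)\le h(z)+4M\norm{z-x_0}^2/k^2$ for every $z$.
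\end{lemma}

This form of the standard estimate is proved in Appendix~\ref{app:agd}.

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Compute an $\eta$-accurate bracket, and let $h(x)=\max\{f_l(x),f_u(x)\}+\eta\norm x^2$. Lemma~\ref{lem:agd} applies with $M=2$, $x_0=0$ and $k=\lceil\sqrt{8/\eta}\rceil$. It gives $\tilde x$ such that, for every $z$,
\[
\max\{f_l(\tilde x),f_u(\tilde x)\}\le h(\tilde x)\le h(z)+\eta\norm z^2\le F(z)+2\eta\norm z^2 .
\]
Now apply Lemma~\ref{lem:round}. For (ii), accuracy of the bracket forces $u<1$ when $\lmin(B_1)<-\eta$, and $l>0$ when $\lmin(B_0)<-\eta$.
\end{proof}

Call $\gamma^*\ge0$ a \emph{multiplier} for \eqref{eq:gtrs} if $q(\gamma^*,x)\ge\Opt$ for all $x$. By the S-lemma \cite{PT}, a multiplier exists whenever $\Opt$ is finite and $q_1$ takes a negative value. The next result needs no positive definite matrix in the pencil.

\begin{corollary}
Suppose that $\norm{A_0},\norm{A_1}\le1$, that \eqref{eq:gtrs} has an optimal solution of norm at most $R$, and that $0<\epsilon\le R^2$. Each of the following holds with probability at least $1-p$.
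\begin{enumerate}[(i)]
\item Given $R$, and $Z$ such that some multiplier is at most $Z-1$, one can find $\bar x$ with $q_0(\bar x)\le\Opt+\epsilon$ and $q_1(\bar x)\le\epsilon$ in time $O(NR\sqrt{Z/\epsilon}\,\log(n/p))$.
\item Given $R$, and $\nu>0$ with $\lmin(A_1)\le-\nu$, one can find a feasible $\bar x$ with $q_0(\bar x)\le\Opt+\epsilon$ in time $O(NR(\nu\epsilon)^{-1/2}\log(n/p))$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:max} to $f_0=q_0/(1+Z)$ and $f_1=q(Z,\cdot)/(1+Z)$, with $\eta=\epsilon/(2(1+Z)R^2)$. Assumption~\ref{as:pencil} holds because $A(\gamma^*)\succeq0$. Writing $s=\max\{q_1(\bar x),0\}$, we obtain $q_0(\bar x)+Zs\le\Opt+\epsilon$. Since $q_0(\bar x)+\gamma^*s\ge\Opt$, this proves (i).

For (ii), a multiplier exists and is at most $1/\nu$. Take $Z=2/\nu$. Then $\lmin(A(Z))\le-1<-\eta(1+Z)$, so Theorem~\ref{thm:max}(ii) gives $q_1(\bar x)\le0$.
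\end{proof}

\section{Solving the GTRS}\label{sec:gtrs}

We now adopt the setting of \cite[Section 4]{WK}.

\begin{assumption}\label{as:gtrs}
Each of $A_0,A_1$ has a negative eigenvalue, $A(\gamma)\succ0$ for some $\gamma\ge0$, and $\norm{A_0},\norm{A_1},\norm{b_0},\norm{b_1},|c_1|\le1$.
\end{assumption}

The function $\lambda(\gamma):=\lmin(A(\gamma))$ is concave on $\R$. It is nonnegative exactly on an interval $\Gamma=[\gamma_-,\gamma_+]\subset(0,\infty)$. Its maximum is attained at some $\hat\gamma\in\Gamma$, and is at most $1$ because $A_1$ has a negative eigenvalue.

\begin{definition}\label{def:reg}
Let $\xi^*=\lambda(\hat\gamma)$, $\zeta^*=\max\{1,\gamma_+\}$ and $\kappa^*=\zeta^*/\xi^*$. An instance satisfying Assumption~\ref{as:gtrs} is \emph{$(\xi,\zeta)$-regular} if $0<\xi\le\xi^*$ and $\zeta\ge\zeta^*$, and we then write $\kappa=\zeta/\xi$. Let $\mu^*\in[0,\xi^*]$ be the largest value of $\lambda(\gamma^*)$ over all multipliers $\gamma^*$.
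\end{definition}

\begin{theorem}\label{thm:main}
Suppose Assumption~\ref{as:gtrs} holds. Let $\epsilon>0$ and $\Lambda^*=\max\{\zeta^*(\kappa^*)^2/\epsilon,\ \kappa^*\}$. There is an algorithm with input $(q_0,q_1,\epsilon,p)$ that, with probability at least $1-p$, returns $\bar x$ satisfying
\[
q_1(\bar x)=0,\qquad q_0(\bar x)\le\Opt+\epsilon
\]
in time
\[
O\Big(N\min\Big\{\sqrt{\Lambda^*}\,\log\frac np,\ \sqrt{\frac{\zeta^*}{\mu^*}}\,\log\frac{n\Lambda^*}p\Big\}\Big).
\]
The second term is read as $+\infty$ if $\mu^*=0$.
\end{theorem}

\begin{remark}
Since $q_1(\bar x)=0$, the same point solves the equality-, interval- and hollow-constrained variants of \cite[Section 3]{WK}.
\end{remark}

\subsection{Preliminaries}

\begin{lemma}\label{lem:basic}
Under Assumption~\ref{as:gtrs} the following hold.
\begin{enumerate}[(i)]
\item For $\gamma\notin\Gamma$ we have $\lambda(\gamma)\le-\operatorname{dist}(\gamma,\Gamma)/\kappa^*$. Consequently $\lmin(A_1)\le-1/\kappa^*$.
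\item If $\hat\gamma\in[\alpha,\beta]\subseteq\Gamma$, then every minimizer of $\max\{q(\alpha,\cdot),q(\beta,\cdot)\}$ has norm at most $5\kappa^*$.
\item Problem \eqref{eq:gtrs} has an optimal solution $x^*$ with $q_1(x^*)=0$ and $\norm{x^*}\le5\kappa^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
These facts are essentially in \cite{WK}. The first bound in (i) follows from concavity, since $\lambda(\gamma_\pm)=0$ and $|\gamma_\pm-\hat\gamma|\le\zeta^*$. Dividing it by $\gamma\to\infty$ gives the second.

For (ii), the function is at least $q(\hat\gamma,x)\ge\xi^*\norm x^2-4\zeta^*\norm x+c(\hat\gamma)$, and its value at $0$ is at most $c(\hat\gamma)+\zeta^*$. So a minimizer satisfies $\norm x^2-4\kappa^*\norm x\le\kappa^*$.

For (iii), \cite[Theorem 1]{WK} states that $\Opt$ is attained and equals $\min_x\max\{q(\gamma_-,x),q(\gamma_+,x)\}$. The constraint is tight at an optimal $x^*$, because the nonconvex quadratic $q_0$ has no local minimizer. So $x^*$ also minimizes this maximum, and (ii) applies.
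\end{proof}

\begin{lemma}\label{lem:est}
Under Assumption~\ref{as:gtrs}, numbers $\xi\in[\xi^*/3,\xi^*]$ and $\zeta\in[\zeta^*,2\zeta^*]$ can be computed with probability at least $1-p$ in time $O(N\sqrt{\kappa^*}\log(n/p))$.
\end{lemma}

The proof is in Appendix~\ref{app:est}. For the rest of this section, fix such $\xi$ and $\zeta$. Replace $\epsilon$ by $\min\{\epsilon,\kappa^2\xi\}$, so that $\Lambda=\zeta\kappa^2/\epsilon=\Theta(\Lambda^*)$. Define
\begin{equation}\label{eq:pen}
L=3\zeta,\qquad f_0=\frac{q(-2\zeta,\cdot)}L,\qquad f_1=\frac{q(2\zeta,\cdot)}L,\qquad \Phi:=LF=q_0+2\zeta|q_1| .
\end{equation}
The pencil of $f_0,f_1$ satisfies Assumption~\ref{as:pencil}. By Lemma~\ref{lem:basic}(i),
\begin{equation}\label{eq:ends}
\lmin(B_0)\le-\xi/L\quad\text{and}\quad\lmin(B_1)\le-\xi/L .
\end{equation}

\subsection{The worst-case rate}

\begin{lemma}\label{lem:slow}
A point $\bar x$ with $q_1(\bar x)=0$ and $q_0(\bar x)\le\Opt+\epsilon$ can be found with probability at least $1-p$ in time $O(N\sqrt\Lambda\log(n/p))$.
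\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:max} to \eqref{eq:pen} with $\eta=1/(150\Lambda)$. Then $\eta L=\epsilon/(50\kappa^2)<\xi$. By \eqref{eq:ends} we get $f_0(\bar x)=f_1(\bar x)$, that is, $q_1(\bar x)=0$. Hence
\[
q_0(\bar x)=\Phi(\bar x)\le\Phi(x^*)+2\eta L(5\kappa)^2=\Opt+\epsilon.\qedhere
\]
\end{proof}

\subsection{The linear rate}\label{sec:fast}

Bracketing a shifted pencil yields a strongly convex lower bound on the problem. The penalty function $\Phi$ yields an upper bound. Algorithm~\ref{alg:fast} stops when the two agree.

\begin{algorithm}[ht]
\caption{SolveLinearRate$(q_0,q_1,\xi,\zeta,\epsilon,p)$}\label{alg:fast}
\begin{enumerate}
\item Compute a $\frac\xi{2L}$-accurate bracket for \eqref{eq:pen}. Put $\tau=\epsilon/(84\kappa\zeta)$.
\item For $\sigma=\xi,\ \xi/2,\ \xi/4,\dots$
\begin{enumerate}[(a)]
\item Compute a $\frac\sigma{2L}$-accurate bracket $(l,u)$ for the pencil $(A(t\zeta)-\sigma I)/L$, $t\in[0,1]$.
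\item Find $\tilde x$ within distance $\tau$ of the minimizer of $h=\max\{q(l\zeta,\cdot),q(u\zeta,\cdot)\}$.
\item If $\Phi(\tilde x)\le h(\tilde x)+\epsilon/2$, round $\tilde x$ by Lemma~\ref{lem:round} with the bracket of step 1, and return the result.
\end{enumerate}
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:fast}
With probability at least $1-p$ both of the following hold. Any point $\bar x$ returned by Algorithm~\ref{alg:fast} satisfies $q_1(\bar x)=0$ and $q_0(\bar x)\le\Opt+\epsilon$. If $\mu^*>0$, the algorithm stops in time $O(N\sqrt{\zeta/\mu^*}\log(n\Lambda/p))$.
\end{lemma}
\begin{proof}
The pencil in step (a) satisfies Assumption~\ref{as:pencil}, since $\sigma\le\xi^*$. The tolerances of all brackets sum to less than $1$. So by Theorem~\ref{thm:bracket} they all succeed with probability at least $1-p$, and we assume that they do.

The matrices $A(l\zeta)$ and $A(u\zeta)$ have eigenvalues in $[\sigma/2,2\zeta]$. The interval $[l\zeta,u\zeta]$ contains every $\gamma$ with $\lambda(\gamma)\ge\sigma$, and in particular $\hat\gamma$. Thus $h$ has a unique minimizer $x_h$, with $\norm{x_h}\le5\kappa$ and $h(x)\ge h(x_h)+\frac\sigma2\norm{x-x_h}^2$. By Lemma~\ref{lem:agd}, $\lceil8\sqrt{\zeta/\sigma}\rceil$ iterations halve the distance to $x_h$. We start from $0$ and repeat this $\lceil\log_2(5\kappa/\tau)\rceil$ times. One round of step 2 therefore costs $O(N\sqrt{\zeta/\sigma}\log(n\Lambda/p))$.

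On the ball of radius $6\kappa$ about the origin, $q_0$ and $q_1$ are $14\kappa$-Lipschitz. So $h$ and $\Phi$ are $42\kappa\zeta$-Lipschitz there. As $\tau\le1$, each differs by at most $\epsilon/2$ between $x_h$ and $\tilde x$. If the test in step (c) is passed, then
\[
\Phi(\tilde x)\le h(x_h)+\epsilon\le h(x^*)+\epsilon=\Opt+\epsilon .
\]
By \eqref{eq:ends}, the bracket of step 1 has both endpoints in $(0,1)$. So rounding gives $q_1(\bar x)=0$ and $q_0(\bar x)\le\Phi(\tilde x)$.

Now suppose $\sigma\le\mu^*$. Then $[l\zeta,u\zeta]$ contains a multiplier, so $h\ge\Opt$ everywhere and $x_h=x^*$. Hence $\Phi(\tilde x)\le\Opt+\epsilon/2\le h(\tilde x)+\epsilon/2$, and the algorithm stops. Since $\xi\ge\mu^*/3$, every round has $\sigma\ge\mu^*/3$. Summing the geometric series of costs finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $\xi$ and $\zeta$ by Lemma~\ref{lem:est}. Then run the algorithms of Lemmas~\ref{lem:slow} and~\ref{lem:fast} in alternation, and return the first output. Give each of the three procedures failure probability $p/3$. The cost of the first is absorbed, because $\kappa^*\le\Lambda^*$ and $\kappa^*\le\zeta^*/\mu^*$.
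\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section an algorithm is given all the data except $A_1$. It may query products $A_1x$ adaptively, and all other computation is free. We only ask it to estimate $\Opt$, which is no harder than finding a solution.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ with the following property. Let $n\ge4$, $0<\xi\le1/16$, $\zeta\ge1$, $p\le10^{-3}$ and $100\epsilon/\kappa^2\le\mu\le c\xi$. Suppose that a randomized algorithm satisfies these two conditions on $(\xi,\zeta)$-regular instances in $n$ variables.
\begin{enumerate}[(a)]
\item On every instance, the probability that it returns a number farther than $\epsilon$ from $\Opt$ is at most $p$.
\item If $\mu^*\ge\mu$, then with probability at least $1-p$ it returns a number within $\epsilon$ of $\Opt$ after at most $T$ products.
\end{enumerate}
Then
\[
T\ge c\min\Big\{n,\ \sqrt{\frac\zeta\mu}\,\log\Big(2+\frac np\sqrt{\frac\mu\zeta}\Big)\Big\}.
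\]
\end{theorem}

The choice $\mu=100\epsilon/\kappa^2$ gives the worst-case bound of the introduction, for $\epsilon\le c\kappa^2\xi/100$.

\begin{remark}\label{rem:gap}
Suppose $n/p\ge\Lambda^{1/2+a}$ for a fixed $a>0$. Then the logarithms in Theorems~\ref{thm:main} and~\ref{thm:lower} are all of order $\log(n/p)$. So the complexity on instances with $\mu^*\ge\mu$ is $\Theta(\min\{n,\sqrt{\zeta/\mu}\log(n/p)\})$ throughout the range of Theorem~\ref{thm:lower}.

Two logarithmic gaps remain. The worst-case bounds can differ when $\sqrt\Lambda\ll n\le\Lambda^{1/2+o(1)}$. Also, we do not prove that the term $\log\Lambda$ in the linear rate is needed when it dominates $\log(n/p)$.
\end{remark}

We derive Theorem~\ref{thm:lower} from a bound on testing singularity.

\begin{proposition}\label{prop:test}
Let $0<\theta\le10^{-11}$ and $p\le10^{-3}$. Consider a randomized algorithm that queries products with an $n\times n$ matrix $0\preceq H\preceq\frac12I$. Suppose that it accepts within $T$ products with probability at least $1-p$ if $H\succeq\theta I$, and accepts with probability at most $p$ if $H$ is singular. Then
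\[
T=\Omega\big(\min\{n,\ \theta^{-1/2}\log(2+n\sqrt\theta/p)\}\big).
\]
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:lower}}

Put $k=\kappa/8\ge2$, $\beta=2\mu/\xi$ and $\theta=6\beta/k=96\mu/\zeta$. For small $c$ we have $\beta\le1/12$ and $\theta\le10^{-11}$. Given $0\preceq H\preceq\frac12I$ of order $n-3$, define, for $(x,w,y,z)\in\R^{n-3}\times\R^3$,
\begin{align*}
q_0&=-\xi(\norm x^2+w^2)+z^2,\\
q_1&=x^\top(H-\theta I)x+\frac{\norm x^2+w^2+y^2}k-\beta w-y-\frac{z^2}\zeta .
\end{align*}
Assumption~\ref{as:gtrs} holds and $\gamma_+=\zeta$. Since $k\theta\le1/2$, we have $A(\zeta/2)\succeq\xi I$. So the instance is $(\xi,\zeta)$-regular. A product with $A_1$ takes one product with $H$.

By the S-lemma, $\Opt$ is the maximum over $\gamma\ge0$ of $\inf q(\gamma,\cdot)$. Write $\gamma=\xi k(1+\tau)$. The infimum is finite exactly when $0<\tau\le7$ and the block $\gamma(H-\theta I)+\xi\tau I$ of $A(\gamma)$ is positive semidefinite. Minimizing over $w$ and $y$ shows that it then equals
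\[
-\frac{k\zeta}{32}\Big(1+2\beta^2+(1+\beta^2)\tau+\frac{\beta^2}\tau\Big).
\]
If $H\succeq\theta I$, the maximum is at $\tau^*=\beta/\sqrt{1+\beta^2}$. So $\mu^*=\xi\tau^*\ge\mu$, and $\Opt$ equals a number $\Opt_0\ge-\frac{k\zeta}{32}(1+2\beta^2+3\beta)$ that does not depend on $H$. If $H$ is singular, finiteness forces $\tau\ge k\theta=6\beta$. Then
\[
\Opt\le\Opt_0-\tfrac3{32}k\zeta\beta=\Opt_0-\tfrac3{128}\kappa^2\mu<\Opt_0-2\epsilon .
\]
Accept $H$ when the returned number is within $\epsilon$ of $\Opt_0$. This test satisfies the hypotheses of Proposition~\ref{prop:test}, and the theorem follows.\qed

\subsection{Proof of Proposition~\ref{prop:test}}

At least one product is needed, so we may assume $n\ge20$. We may also assume $T\le n/2$. Put
\[
r=2+\lceil10^5n\sqrt\theta\rceil\le n,\qquad\delta=r/n,\qquad m=n+r-1 .
\]
Let $\mathcal W(\Sigma,\nu)$ be the law of $GG^\top$, where $G$ has $\nu$ independent $N(0,\Sigma)$ columns. We take $H=W/(24n)$ and compare two laws for $W$:
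\[
\bP_0:\ W\sim\mathcal W(I,m);\qquad
\bP_1:\ W\sim\mathcal W(I-vv^\top,m+1),\ \ v\text{ a uniform unit vector}.
\]
Until the final step we fix the random seed. We assume, as we may, that the algorithm makes exactly $T$ orthonormal queries $u_1,\dots,u_T$. Let $V_k$ be the orthogonal complement of the first $k$ of them.

Define $W_0=W$ and $S_0=I$. At step $k$, write $u=u_{k+1}$ and $W_ku=w(u+g)$, where $w\in\R$ and $g\in V_{k+1}$. Set
\[
W_{k+1}=W_k-w(u+g)(u+g)^\top,\qquad S_{k+1}b=S_k(b-\ip{g,b}u)\quad(b\in V_{k+1}).
\]
Thus $W_k$ is the Schur complement of $W$ on $V_k$. The first $k$ replies determine $W-W_k$ and $S_k$, and the next reply is equivalent to $(w,g)$. By induction $S_kb-b\perp V_k$, so $\norm{S_kb}\ge\norm b$.

We use the partition theorem for Wishart matrices \cite[Theorem 3.2.10]{Muirhead}. Let $W\sim\mathcal W(\Sigma,\nu)$ with scalar block $\Sigma_{11}>0$, and let $\Sigma'$ be the Schur complement of $\Sigma_{11}$. Then $W_{11}/\Sigma_{11}\sim\chi^2_\nu$. Given $W_{11}$, the vector $W_{21}/W_{11}$ is $N(\Sigma_{21}/\Sigma_{11},\Sigma'/W_{11})$. The Schur complement of $W_{11}$ is independent of both and has law $\mathcal W(\Sigma',\nu-1)$. The case of singular $\Sigma$ follows by continuity.

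At step $k<T$ we abbreviate $d=n-k$ and $\nu=m-k=d+r-1$. Let $\omega_a=\int_\R(1+x^2)^{-a/2}dx$. This decreases in $a$, and $\omega_a\omega_{a+1}=2\pi/(a-1)$. Hence
\begin{equation}\label{eq:wallis}
\frac{2\pi}{a-1}\le\omega_a^2\le\frac{2\pi}{a-2}\qquad(a>2).
\end{equation}
Let $v_k$ be the normalized projection of $v$ onto $V_k$. Let $\bQ_k$ be the law under which the first $k$ replies follow $\bP_0$ and $v_k$ is then uniform on the unit sphere of $V_k$.

\begin{lemma}\label{lem:density}
Under $\bP_1$, the joint law of the first $k$ replies and $v_k$ has density $C_k\norm{S_kv_k}^r$ with respect to $\bQ_k$. Here $C_0=1$ and $C_{k+1}=C_k\,\omega_{\nu+1}/\omega_d$.
\end{lemma}
\begin{proof}
We induct on $k$. Write $v_k=(xu+v_{k+1})/\sqrt{1+x^2}$. By repeated use of the partition theorem, the conditional law of $W_k$ under $\bP_1$, given $v$ and the first $k$ replies, is $\mathcal W(I-v_kv_k^\top,\nu+1)$ on $V_k$. Consequently the next reply satisfies
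\begin{equation}\label{eq:kernel}
(1+x^2)w\sim\chi^2_{\nu+1},\qquad g\mid w\ \sim\ N\big({-x}v_{k+1},\ (I-v_{k+1}v_{k+1}^\top)/w\big).
\end{equation}
In particular $x=-\ip{g,v_{k+1}}$, and $\norm{S_{k+1}v_{k+1}}^2=(1+x^2)\norm{S_kv_k}^2$.

Under $\bQ_k$, given the replies, $v_{k+1}$ is uniform and $x$ is independent of it with density $(1+x^2)^{-d/2}/\omega_d$. Extend $\bQ_k$ by drawing $(w,g)$ from \eqref{eq:kernel}.

Under $\bQ_{k+1}$, on the other hand, $w\sim\chi^2_\nu$ and $g\mid w\sim N(0,I/w)$. So, given $v_{k+1}$, the variable $x=-\ip{g,v_{k+1}}$ has density $(1+x^2)^{-(\nu+1)/2}/\omega_{\nu+1}$. By Bayes' rule, the law of $(w,g)$ given $x$ and $v_{k+1}$ is again \eqref{eq:kernel}.

The two laws thus differ only in the marginal of $x$, by the factor $(\omega_{\nu+1}/\omega_d)(1+x^2)^{r/2}$. Multiplying by $C_k\norm{S_kv_k}^r$ completes the induction.
\end{proof}

By \eqref{eq:wallis},
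\begin{equation}\label{eq:ck}
e^{-8\delta}\le\frac{d-2}\nu\le\Big(\frac{C_{k+1}}{C_k}\Big)^2\le\frac{d-1}{\nu-1}\le1 .
\end{equation}
Since $\norm{S_Tv_T}\ge1$, every event $\cE$ determined by the replies satisfies
\begin{equation}\label{eq:small}
\bP_1(\cE)\ge e^{-4\delta T}\,\bP_0(\cE).
\end{equation}
This will give the dependence on $p$. The next two lemmas give the dependence on $n$.

\begin{lemma}\label{lem:overlap}
We have $\E_1\log\norm{S_Tv_T}^2\le2e^{4\delta T}/r$.
\end{lemma}
\begin{proof}
Let $Y_k=\E_1\log\norm{S_kv_k}^2$. By Lemma~\ref{lem:density} and $C_k\le1$, the relative entropy of $\bP_1$ with respect to $\bQ_k$ is at most $rY_k/2$. The variable $x$ is determined by the first $k$ replies and $v_k$. The Donsker--Varadhan inequality for the function $\frac d4\log(1+x^2)$ gives
\[
\frac d4(Y_{k+1}-Y_k)\le\frac r2Y_k+\log\frac{\omega_{d/2}}{\omega_d}\le\frac r2Y_k+1 ,
\]
where the last step uses \eqref{eq:wallis} and $d\ge10$. As $d\ge n/2$, we get $Y_{k+1}\le(1+4\delta)Y_k+8/n$. The claim follows from $Y_0=0$.
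\end{proof}

\begin{lemma}\label{lem:second}
If $16\delta T\le\log r$, then every event $\cE$ determined by the replies satisfies
\[
\bP_1(\cE)\le4r^{-1/4}+9\sqrt{\bP_0(\cE)}.
\]
\end{lemma}
\begin{proof}
For a two-dimensional subspace $\Pi\subseteq V_k$, let $\vol_k(\Pi)\ge1$ be the factor by which $S_k$ multiplies area on $\Pi$. Let $Z_k=\E_0\E_\Pi\vol_k(\Pi)^{r+1}$, with $\Pi$ uniform. We first compute $Z_T$.

A uniform plane $\Pi\subseteq V_k$ is the graph $\{b+\ip{z,b}u:b\in\Pi'\}$ over a uniform plane $\Pi'\subseteq V_{k+1}$, where $z\in\Pi'$ has density $\frac{d-2}{2\pi}(1+\norm z^2)^{-d/2}$. To see this, span $\Pi$ by two Gaussian vectors. Then $z$ is rotation invariant and $\norm z^2\sim\chi^2_2/\chi^2_{d-2}$. Under $\bP_0$, the projection $z$ of $-g$ onto $\Pi'$ instead has density $\frac\nu{2\pi}(1+\norm z^2)^{-(\nu+2)/2}$. For this $z$ and its graph $\Pi$, we have $\vol_{k+1}(\Pi')=(1+\norm z^2)^{1/2}\vol_k(\Pi)$. Since $(\nu+2)-(r+1)=d$, it follows that $Z_{k+1}=\frac\nu{d-2}Z_k$. Together with \eqref{eq:ck} and $\nu\ge d$, this gives
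\begin{equation}\label{eq:Z}
C_T^2Z_T\le\prod_{d=n-T+1}^n\Big(\frac{d-1}{d-2}\Big)^2=\Big(\frac{n-1}{n-T-1}\Big)^2\le9 .
\end{equation}

For $b\in V_T$ put $X(b)=\norm{S_Tb-b}^2=\norm{S_Tb}^2-\norm b^2$. Let $\tau=r^{-1/2}$, and define the truncated likelihood ratio
\[
\tilde L=C_T\,\E_b\big[(1+X(b))^{r/2}\,\mathbf 1\{X(b)\le\tau\}\big],
\]
where $b$ is a uniform unit vector of $V_T$. Lemma~\ref{lem:overlap} and Markov's inequality give $\bP_1(X(v_T)>\tau)\le4r^{-1/4}$. By Lemma~\ref{lem:density} and the Cauchy--Schwarz inequality, it remains to show $\E_0\tilde L^2\le81$.

Let $b,b'$ be independent uniform unit vectors. Their span $\Pi$ is uniform and is independent of $s=\ip{b,b'}$. Let $b''$ be the normalization of $b'-sb$. If $X(b),X(b')\le\tau$, then $X(b'')\ge X(b'-sb)\ge X(b')-2|s|\tau$. Also $\vol_T(\Pi)^2\ge1+X(b)+X(b'')$. Therefore
\[
(1+X(b))(1+X(b'))\le\vol_T(\Pi)^2+2|s|\tau+\tau^2\le\vol_T(\Pi)^2\,e^{2|s|\tau+\tau^2}.
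\]
Raise this to the power $r/2$ and take expectations. Using $\E e^{\sqrt r|s|}\le2e^{r/(2(n-T))}\le2e$ and \eqref{eq:Z}, we obtain $\E_0\tilde L^2\le2e^{3/2}C_T^2Z_T\le81$.
\end{proof}

To finish, we check that $H$ usually satisfies the promise. A standard Gaussian $n\times m$ matrix $G$ with $m\ge n+2$ satisfies
\[
\bP(\norm G>\sqrt n+\sqrt m+t)\le e^{-t^2/2}\quad\text{and}\quad\E\norm{G^\dagger}\le\frac{e\sqrt m}{m-n};
\]
see \cite[Propositions 10.1--10.3]{HMT}. By the first bound, under either law $H\preceq\frac12I$ with probability at least $1-e^{-n/2}$. By the second bound and Markov's inequality, $\bP_0(H\succeq\theta I)\ge1-\frac1{2000}$. Under $\bP_1$ the matrix $H$ is always singular.

Let $\cE$ be the event that the algorithm accepts within $T$ products. Then
\[
\bP_0(\cE^c)\le2\cdot10^{-3}\quad\text{and}\quad\bP_1(\cE)\le p+e^{-n/2}.
\]
Inequality \eqref{eq:small} and Lemma~\ref{lem:second} remain valid after averaging over the seed, the latter by concavity of the square root. From \eqref{eq:small} we get $p+e^{-n/2}\ge\frac12e^{-4\delta T}$, and so
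\[
8\delta T\ge\min\{\log(1/p),\ n/2\}.
\]
If $r\ge10^4$, then Lemma~\ref{lem:second} applied to $\cE^c$ forces $16\delta T>\log r$. If $r<10^4$, then $\log r\le2\log(1/p)$. In both cases $T=\Omega(\min\{n,\delta^{-1}\log(r/p)\})$. Since $\delta^{-1}=\Omega(\min\{n,\theta^{-1/2}\})$ and $r\ge2+n\sqrt\theta$, the proposition follows.\qed

\begin{thebibliography}{99}
\small
\bibitem{AL} Z. Allen-Zhu and Y. Li. Doubly accelerated methods for faster CCA and generalized eigendecomposition. In \emph{ICML}, 2017.
\bibitem{BT} A. Beck and M. Teboulle. A fast iterative shrinkage-thresholding algorithm for linear inverse problems. \emph{SIAM J. Imaging Sci.}, 2:183--202, 2009.
\bibitem{BHSW} M. Braverman, E. Hazan, M. Simchowitz, and B. Woodworth. The gradient complexity of linear regression. In \emph{COLT}, 2020.
\bibitem{CD} Y. Carmon and J. C. Duchi. Analysis of Krylov subspace solutions of regularized nonconvex quadratic problems. In \emph{NeurIPS}, 2018.
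\bibitem{GY} G. H. Golub and Q. Ye. An inverse free preconditioned Krylov subspace method for symmetric generalized eigenvalue problems. \emph{SIAM J. Sci. Comput.}, 24:312--334, 2002.
\bibitem{HMT} N. Halko, P.-G. Martinsson, and J. A. Tropp. Finding structure with randomness. \emph{SIAM Review}, 53:217--288, 2011.
\bibitem{HK} E. Hazan and T. Koren. A linear-time algorithm for trust region problems. \emph{Math. Program.}, 158:363--381, 2016.
\bibitem{HN} N. Ho-Nguyen and F. K{\i}l{\i}n\c{c}-Karzan. A second-order cone based approach for solving the trust-region subproblem and its variants. \emph{SIAM J. Optim.}, 27:1485--1512, 2017.
\bibitem{JL19} R. Jiang and D. Li. Novel reformulations and efficient algorithms for the generalized trust region subproblem. \emph{SIAM J. Optim.}, 29:1603--1633, 2019.
\bibitem{JL20} R. Jiang and D. Li. A linear-time algorithm for generalized trust region subproblems. \emph{SIAM J. Optim.}, 30:915--932, 2020.
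\bibitem{More} J. J. Mor\'e. Generalizations of the trust region problem. \emph{Optim. Methods Softw.}, 2:189--209, 1993.
\bibitem{Muirhead} R. J. Muirhead. \emph{Aspects of Multivariate Statistical Theory}. Wiley, 1982.
\bibitem{Nesterov} Y. Nesterov. \emph{Lectures on Convex Optimization}. Springer, 2018.
\bibitem{PT} I. P\'olik and T. Terlaky. A survey of the S-lemma. \emph{SIAM Review}, 49:371--418, 2007.
\bibitem{SER} M. Simchowitz, A. El Alaoui, and B. Recht. Tight query complexity lower bounds for PCA via finite sample deformed Wigner law. In \emph{STOC}, 2018.
\bibitem{SW} R. J. Stern and H. Wolkowicz. Indefinite trust region subproblems and nonsymmetric eigenvalue perturbations. \emph{SIAM J. Optim.}, 5:286--313, 1995.
\bibitem{WK} A. L. Wang and F. K{\i}l{\i}n\c{c}-Karzan. The generalized trust region subproblem: solution complexity and convex hull results. \emph{Math. Program.}, 191:445--486, 2022. arXiv:1907.08843.
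\bibitem{WLK} A. L. Wang, Y. Lu, and F. K{\i}l{\i}n\c{c}-Karzan. Implicit regularity and linear convergence rates for the generalized trust-region subproblem. \emph{SIAM J. Optim.}, 33, 2023. arXiv:2112.13821.
\bibitem{WAXM} B. Wang, H. An, H. Xie, and Z. Mo. A new subspace iteration algorithm for solving generalized eigenvalue problems. arXiv:2212.14520.
\bibitem{Yuan} Y. Yuan. On a subproblem of trust region algorithms for constrained optimization. \emph{Math. Program.}, 47:53--63, 1990.
\bibitem{Zhang} H. Zhang, W. Wu, C. Zhang, Y. Li, C. Zheng, C. Fang, H. Li, and Z. Lin. Matrix--vector complexity of low-rank approximation. arXiv:2609.35840, 2026.
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:agd}}\label{app:agd}

We use Nesterov's scheme \cite[Section 2.3]{Nesterov} with the parameters of \cite{BT}. Let $\theta_0=1$, and define $\theta_{k+1}\in(0,1)$ by $(1-\theta_{k+1})/\theta_{k+1}^2=1/\theta_k^2$. Then $\theta_k\le2/(k+2)$. Let $\ell_y$ be the maximum of the linearizations at $y$ of the two quadratics, so that $\ell_y\le h\le\ell_y+M\norm{\cdot-y}^2$. Starting from $w_0=x_0$, set
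\begin{align*}
y_k&=(1-\theta_k)x_k+\theta_kw_k,\\
x_{k+1}&=\arg\min_x\big\{\ell_{y_k}(x)+M\norm{x-y_k}^2\big\},\\
w_{k+1}&=x_k+(x_{k+1}-x_k)/\theta_k .
\end{align*}
The second line minimizes a function of the form $\max_{i=0,1}\{M\norm{x-z_i}^2+a_i\}$. Its minimizer lies on the segment $[z_0,z_1]$ and has a closed form \cite[Section 4.3]{WK}. So an iteration costs $O(N)$.

By strong convexity of this function, $h(x_{k+1})\le h(x)+M\norm{x-y_k}^2-M\norm{x-x_{k+1}}^2$ for every $x$. Take $x=(1-\theta_k)x_k+\theta_kz$ and use the convexity of $h$ to obtain
\[
\frac{h(x_{k+1})-h(z)}{\theta_k^2}+M\norm{z-w_{k+1}}^2\le\frac{1-\theta_k}{\theta_k^2}\big(h(x_k)-h(z)\big)+M\norm{z-w_k}^2 .
\]
Telescoping gives $h(x_k)-h(z)\le M\theta_{k-1}^2\norm{z-x_0}^2$.\qed

\section{Proof of Lemma~\ref{lem:est}}\label{app:est}

Take $B_0=A_0$ and $B_1=A_1$, so that $B(t)=(1-t)A(t/(1-t))$ for $t<1$. For $\eta=1/4,1/8,\dots$ we perform the following round. Compute an $\eta$-accurate bracket, and go to the next round if $u=1$. Otherwise put
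\[
\gamma_l=\frac l{1-l},\qquad\gamma_u=\frac u{1-u},\qquad\bar\gamma=\frac{\gamma_l+\gamma_u}2,\qquad\omega=\eta(1+\gamma_u).
\]
Apply Remark~\ref{rem:eig} to $A(\bar\gamma)/(1+\gamma_u)$, with $M=I$ and tolerance $\eta/2$. This gives a number $\rho$ with $\rho-\omega\le\lambda(\bar\gamma)\le\rho$. If $\rho\ge4\omega$, stop and return $\xi=\rho-\omega$ and $\zeta=\max\{1,\gamma_u\}$.

The tolerances sum to less than $1$, so all calls succeed with probability at least $1-p$. Assume that they do. Then $\Gamma\subseteq[\gamma_l,\gamma_u]$ and $\lambda(\gamma_l),\lambda(\gamma_u)\ge-\omega$. Concavity gives
\begin{equation}\label{eq:mid}
\rho\ge\lambda(\bar\gamma)\ge(\xi^*-\omega)/2 .
\end{equation}
At termination $\xi\ge3\omega$, so $\xi\le\xi^*\le2\xi+3\omega\le3\xi$. Moreover $\bar\gamma\in\Gamma$, so $\gamma_+\le\gamma_u\le2\bar\gamma\le2\gamma_+$. The output is therefore correct.

Finally, suppose $\eta\le1/(36\kappa^*)$. Lemma~\ref{lem:basic}(i) gives $u<1$ and $\gamma_u-\gamma_+\le\kappa^*\eta(1+\gamma_u)$. Hence $1+\gamma_u\le4\zeta^*$ and $\omega\le\xi^*/9$. By \eqref{eq:mid} we have $\rho\ge4\omega$, and the procedure stops. The costs of the rounds grow geometrically and sum to $O(N\sqrt{\kappa^*}\log(n/p))$.\qed

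\end{document}
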